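# CONNECTEDNESS IN ABELIAN VARIETIES: A PROOF BY RIGIDITY

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of Debarre's connectedness theorem ([D1], Theorem 4.5), with its original hypotheses and all its conclusions. The theorem is the counterpart for abelian varieties of the Fulton–Hansen theorem ([FH], [FL]), and it extends results of Barth ([B1], [B2]). Given morphisms $f:V\to X$ and $g:W\to X$ to an abelian variety, whose images are large in every quotient of $X$, it gives conditions for $V\times_XW$ to be connected and describes the image of its fundamental group in that of $V\times W$.

Everything comes down to showing that the finite part of the Stein factorization of $(v,w)\mapsto f(v)-g(w)$ is étale. Debarre combines this factorization with the purity theorem, following an idea of Mumford ([FL], p. 42), and we do the same. He then argues by two inductions on $\dim X$: one for surjectivity, and one to exclude a branch divisor. Each requires following an abelian subvariety as a fibre varies, and showing that it stabilizes a certain subvariety of $X$.

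We replace both inductions by one statement: *every fibre of the Stein map generates $X$*. It follows from the rigidity lemma and a count of dimensions of spaces of $1$-forms. Étaleness is then immediate, because a ramified smooth point would give a nonzero invariant form vanishing along a whole fibre. The argument is the same whether or not $X$ is simple.

The idea of testing an invariant form along a fibre is due to Prasad ([P]) and Debarre ([D1], §3). Lemma 2.1 below is a version of their lemma, and the final passage to fundamental groups follows [D1]. The contribution of this note is the use of rigidity in Proposition 2.3, which controls the special fibres as well as the general one. Related results appear in [D2] and [D3], Chapter VIII, and Debarre and Moonen treat nonemptiness of intersections in positive characteristic in [DM]. Our comparisons and numbering refer to the arXiv version of [D1], and no result of that paper is assumed.

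## 1. Background and notation

The ground field $k$ is algebraically closed of characteristic zero. Varieties are projective, reduced and nonempty, points are closed points, and étale covers are finite. We fix an abelian variety $X$ of dimension $n$.

(1.1) Let $f:V\to X$ and $g:W\to X$ be morphisms from irreducible varieties. As in [D1], the pair $(f(V),g(W))$ *fills* $X$ if
$$\dim pf(V)+\dim pg(W)\ \ge\ \dim (X/K)$$
for every abelian subvariety $K\ne X$, where $p:X\to X/K$ is the projection. It *strictly fills* $X$ if all these inequalities are strict. The morphism $f$ is *minimal* if every isogeny $X'\to X$ through which it factors is an isomorphism.

(1.2) Let $Y$ be an irreducible normal variety. Any morphism $Y\to X$ has a Stein factorization $Y\xrightarrow{h}X'\xrightarrow{q}X$. Here $X'$ is irreducible and normal, $q$ is finite, and $h$ is surjective with connected fibres and satisfies $h_*\mathcal O_Y=\mathcal O_{X'}$ ([H], III.11.5).

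The *rigidity lemma* (cf. [Mu], §4) states that if a morphism $\varphi:Y\to T$ is constant on a fibre $h^{-1}(x')$, then there are an open neighbourhood $U$ of $x'$ and a morphism $\nu:U\to T$ with $\varphi=\nu h$ on $h^{-1}(U)$. To see this, take an affine neighbourhood $A$ of the point $\varphi(h^{-1}(x'))$, let $U$ be the complement of the closed set $h(Y\setminus\varphi^{-1}(A))$, and use $\mathcal O(h^{-1}(U))=\mathcal O(U)$.

(1.3) A finite surjective morphism from an irreducible normal variety to a smooth variety is étale as soon as it is étale outside a closed subset of codimension at least $2$ (purity; [G], X.3.1). A connected étale cover of $X$, with any point over $0$ as origin, is an isogeny of abelian varieties (Serre–Lang; [Mu], §18).

(1.4) We write $\pi_1$ for the algebraic fundamental group. Its open subgroups correspond to pointed connected étale covers. A morphism of connected schemes is surjective on $\pi_1$ if and only if connected étale covers pull back to connected covers ([G], V.6.9).

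(1.5) Pull-back by a finite bijective morphism of $k$-schemes of finite type is an equivalence on étale covers, and so induces an isomorphism on $\pi_1$ ([G], IX.4.10). An irreducible variety $V$ is *unibranch* if its normalization $\tilde V\to V$ is bijective. In that case, if $f:V\to X$ is minimal, so is $\tilde V\to X$. Indeed, a factorization through an isogeny $X'\to X$ is a section of the cover $\tilde V\times_XX'\to\tilde V$, and this section descends to $V$.

(1.6) A $1$-form on a possibly singular variety *vanishes at* $y$ if its value in the Zariski cotangent space $T_y^*$ is zero. Its pull-back by a morphism then vanishes at all points over $y$.

Let $\Omega=H^0(X,\Omega^1_X)$ be the $n$-dimensional space of invariant forms. For $\alpha\in\Omega$ and morphisms $a,b$ to $X$, we have $(a\pm b)^*\alpha=a^*\alpha\pm b^*\alpha$. For an abelian subvariety $K$, let $K^\perp\subset\Omega$ be the space of forms whose restriction to $K$ is zero. We identify it with $H^0(X/K,\Omega^1_{X/K})$.

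## 2. Fibres of the difference map

**Lemma 2.1.** — *Let $F$ be a connected variety and $u:F\to X$ a morphism. The subgroup $K$ generated by $u(F)-u(F)$ is an abelian subvariety. If $\alpha\in\Omega$ and $u^*\alpha$ vanishes at every point of $F$, then $\alpha\in K^\perp$.*

**Proof.** Let $F_i$ be the irreducible components of $F$. Put $P=\prod_i(F_i\times F_i)$ and define $\sigma:P\to X$ by $(a_i,b_i)_i\mapsto\sum_i(u(a_i)-u(b_i))$. Let $\sigma_m:P^m\to X$ be the sum of $m$ copies of $\sigma$.

The images of the $\sigma_m$ form an increasing sequence of irreducible closed sets. Their union is $K$, since $F$ is connected. Hence $K=\sigma_m(P^m)$ for some $m$, and $K$ is an abelian subvariety.

By (1.6), $\sigma_m^*\alpha$ vanishes everywhere. By generic smoothness, the differential of $\sigma_m:P^m\to K$ is surjective at some point. So the invariant form $\alpha|_K$ vanishes at one point, and is therefore zero. ∎

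For the rest of this section, $V$ and $W$ are irreducible *normal* varieties with morphisms $f$ and $g$ to $X$, and $\pi:Y\to V\times W$ is a connected étale cover. The variety $Y$ is then normal and irreducible. Set $f_Y=f\circ pr_1\circ\pi$ and $g_Y=g\circ pr_2\circ\pi$, and let
$$f_Y-g_Y:\ Y\xrightarrow{\ h\ }X'\xrightarrow{\ q\ }X$$
be the Stein factorization.

On a fibre $F$ of $h$, the maps $f_Y$ and $g_Y$ differ by a constant. Lemma 2.1 therefore attaches the same abelian subvariety to both. We denote it by $\langle F\rangle$.

**Lemma 2.2.** — *Let $\alpha,\beta\in\Omega$. If the form $f_Y^*\alpha+g_Y^*\beta$ on $Y$ vanishes at every point of a fibre $F$ of $h$, then $\alpha$ and $\beta$ belong to $\langle F\rangle^\perp$.*

**Proof.** Let $y\in F$ and $\pi(y)=(v,w)$. Since $\pi$ is étale, $T_y^*Y=T_v^*V\oplus T_w^*W$. The value of $f_Y^*\alpha$ lies in the first summand and that of $g_Y^*\beta$ in the second, so both are zero. Now apply Lemma 2.1 to $f_Y|_F$ and $g_Y|_F$. ∎

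The next result needs no hypothesis on the images of $f$ and $g$.

**Proposition 2.3.** — *Let $K$ have the smallest dimension among the $\langle F\rangle$, as $F$ runs through all the fibres of $h$, and let $p:X\to X/K$ be the projection. Then*
$$\dim pf(V)+\dim pg(W)+\dim K\ \le\ \dim X'.$$

**Proof.** Put $r=\dim pf(V)+\dim pg(W)$ and $c=\dim(X/K)$.

The morphism $pf_Y$ is constant on some fibre of $h$. By rigidity (1.2), there are a nonempty open set $U\subset X'$ and a morphism $\nu:U\to X/K$ with $pf_Y=\nu h$ over $U$. Every fibre $F$ over $U$ thus satisfies $\langle F\rangle\subset K$, and so $\langle F\rangle=K$ by the choice of $K$.

The morphism
$$\Phi=(pf_Y,pg_Y):Y\longrightarrow X/K\times X/K$$
has image $pf(V)\times pg(W)$, of dimension $r$. By generic smoothness, we can choose $y\in Y$ such that $\Phi$ has rank $r$ at $y$ and $x'=h(y)$ is a smooth point of $U$.

Let $N$ be the space of pairs $(\alpha,\gamma)\in\Omega\oplus K^\perp$ for which the form $q^*\alpha+\nu^*\gamma$ on $U$ vanishes at $x'$. Since $T^*_{x'}X'$ has dimension $\dim X'$,
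$$\dim N\ \ge\ n+c-\dim X'.$$

For $(\alpha,\gamma)\in N$, the form
$$h^*(q^*\alpha+\nu^*\gamma)=f_Y^*(\alpha+\gamma)-g_Y^*\alpha$$
vanishes at every point of $h^{-1}(x')$. By Lemma 2.2, both $\alpha+\gamma$ and $-\alpha$ lie in $K^\perp$. Hence $(\alpha,\gamma)\mapsto(\alpha+\gamma,-\alpha)$ embeds $N$ in the kernel of
$$\Phi^*:K^\perp\oplus K^\perp\longrightarrow T_y^*Y.$$
This map has rank $r$, so
$$\dim N\ \le\ 2c-r.$$
The two bounds give $r+(n-c)\le\dim X'$, as required. ∎

**Corollary 2.4.** — *If $(f(V),g(W))$ fills $X$, then $q$ is surjective. If it strictly fills $X$, then moreover $\langle F\rangle=X$ for every fibre $F$ of $h$.*

**Proof.** In the first case, the left side of the inequality in Proposition 2.3 is at least $n$. Since $q$ is finite, it follows that $\dim X'=n$ and $q$ is surjective.

In the second case, $K\neq X$ would make the left side greater than $n$, which is impossible. So $K=X$. As $K$ has the smallest dimension among the $\langle F\rangle$, they all equal $X$. ∎

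**Remark 2.5.** Applied to normalizations, the first assertion shows that two irreducible subvarieties which fill $X$ must meet. This is the intersection theorem of [D1] (Theorem 3.1), proved by Barth [B1] for simple $X$.

## 3. The connectedness theorem

We keep the notation of §2 for the following statement, which is Proposition 4.1 of [D1].

**Proposition 3.1.** — *If $(f(V),g(W))$ strictly fills $X$, then $q:X'\to X$ is an étale cover. It is thus an isogeny for any choice of origin in $q^{-1}(0)$.*

**Proof.** By Corollary 2.4, $q$ is surjective and $\dim X'=n$. Let $x'$ be a smooth point of $X'$, and suppose that $q^*\alpha$ vanishes at $x'$ for some $\alpha\in\Omega$. Then $f_Y^*\alpha-g_Y^*\alpha$ vanishes at every point of $F=h^{-1}(x')$. Lemma 2.2 gives $\alpha\in\langle F\rangle^\perp$, which is zero by Corollary 2.4.

The cotangent map of $q$ at $x'$ is therefore injective, hence bijective, and $q$ is étale at $x'$. Since $X'$ is normal, its singular locus has codimension at least $2$, and (1.3) applies. ∎

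**Remark 3.2.** It matters that the form vanishes along a *whole* fibre. Let $X$ be a surface and $W\subset X$ a smooth ample curve. Obtain $f:V\to X$ by blowing up the origin, then a point of the exceptional curve, then the intersection of the two exceptional curves. In local coordinates $f(s,t)=(s^2t,s^3t^2)$, so $df=0$ along the last exceptional curve $E=\{s=0\}$.

The pair $(X,W)$ strictly fills $X$. Yet along the component $E\times W$ of the inverse image of the divisor $-W$, the differential of the difference map takes values in the tangent line to $-W$. Lemma 4.2 of [D1], which is stated for an arbitrary component, thus needs an additional hypothesis. The proof above never has to choose a component.

We now drop the normality assumption.

**Theorem 3.3** (Debarre). — *Let $V$ and $W$ be irreducible varieties, and let $f:V\to X$ and $g:W\to X$ be morphisms. Assume that $V$ is unibranch, that $f$ is minimal, and that $(f(V),g(W))$ strictly fills $X$. Then $V\times_XW$ is nonempty and connected.*

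*Let $\iota:V\times_XW\to V\times W$ be the inclusion, and define $M:V\times W\to X$ by $M(v,w)=f(v)-g(w)$. In the sequence*
$$\pi_1(V\times_XW)\xrightarrow{\ \iota_*\ }\pi_1(V\times W)\xrightarrow{\ M_*\ }\pi_1(X)\longrightarrow 0,$$
*the map $M_*\iota_*$ is trivial and $M_*$ is surjective. If $W$ is also unibranch, the sequence is exact.*

**Proof.** Let $\tilde V$ and $\tilde W$ be the normalizations, with induced morphisms $\tilde f$, $\tilde g$ and $\tilde M=\tilde f-\tilde g$. Proposition 3.1, with $\pi$ the identity, gives $\tilde M=qh$, where $q:X'\to X$ is an isogeny. Fix $w_0\in\tilde W$ and $a\in X'$ with $q(a)=\tilde g(w_0)$. Then
$$\tilde f(v)=q\bigl(h(v,w_0)+a\bigr)\qquad\text{for all } v\in\tilde V.$$
Since $\tilde f$ is minimal by (1.5), $q$ is an isomorphism. The fibres of $\tilde M$ are therefore nonempty and connected. So are their images, which are the fibres of $M$. This applies in particular to $Z=M^{-1}(0)=V\times_XW$.

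The morphism $M\iota$ is constant, so $M_*\iota_*$ is trivial. For any connected étale cover $X_1\to X$, the projection $(V\times W)\times_XX_1\to X_1$ is proper and surjective with connected fibres, so its source is connected. By (1.4), $M_*$ is surjective.

Suppose now that $W$ is unibranch too. The morphism $\tilde V\times\tilde W\to V\times W$ and its restriction over $Z$ are finite and bijective. By (1.5), we may therefore assume that $V$ and $W$ are normal. Fix a base point $z\in Z$. The image of $\iota_*$ is a closed subgroup of a profinite group, so it is the intersection of the open subgroups $\Gamma$ that contain it. It suffices to show that each such $\Gamma$ contains $\operatorname{Ker}M_*$.

Let $\pi:(Y,y)\to(V\times W,z)$ be the connected étale cover corresponding to $\Gamma$. Since $\Gamma$ contains the image of $\iota_*$, the connected component $Z'$ of $\pi^{-1}(Z)$ through $y$ maps isomorphically onto $Z$. Apply Proposition 3.1 to this cover. It gives a new factorization $M\pi=qh$, where $q:X'\to X$ is an isogeny and we take $h(y)$ as the origin of $X'$. The fibre $h^{-1}(0)$ is connected, contains $y$ and lies over $Z$, so it is contained in $Z'$.

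Consider the morphism of étale covers of $V\times W$
$$\rho=(\pi,h):Y\longrightarrow(V\times W)\times_XX'.$$
Its target is connected, as shown above, so $\rho$ is itself an étale cover. Its fibre over $(z,0)$ is
$$\pi^{-1}(z)\cap h^{-1}(0)\ \subset\ \pi^{-1}(z)\cap Z'=\{y\}.$$
Hence $\rho$ has degree one and is an isomorphism. It follows that $\Gamma=M_*^{-1}\bigl(q_*\pi_1(X')\bigr)$, which contains $\operatorname{Ker}M_*$. ∎
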